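\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{crl}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb C}
\nc{\g}{\mathfrak g} \nc{\fk}{\mathfrak k} \nc{\fp}{\mathfrak p}
\nc{\fz}{\mathfrak z} \nc{\fs}{\mathfrak s} \nc{\fL}{\mathfrak L}
\nc{\fsl}{\mathfrak{sl}} \nc{\fgl}{\mathfrak{gl}}
\nc{\fso}{\mathfrak{so}} \nc{\fsp}{\mathfrak{sp}}
\nc{\cR}{\mathcal R} \nc{\cK}{\mathcal K} \nc{\cS}{\mathcal S}
\nc{\cG}{\mathcal G} \nc{\cE}{\mathcal E} \nc{\cZ}{\mathcal Z}
\nc{\cO}{\mathcal O} \nc{\cM}{\mathcal M} \nc{\cF}{\mathcal F}
\nc{\ot}{\otimes} \nc{\op}{\oplus} \nc{\wt}{\widetilde}
\nc{\id}{\mathrm{id}} \nc{\eps}{\epsilon} \nc{\la}{\lambda}
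\DeclareMathOperator{\End}{End} \DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Irr}{Irr} \DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Isomorphisms between twisted Yangians of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two twisted Yangians are isomorphic as associative algebras if and only if their symmetric pairs are isomorphic. This holds for all symmetric pairs of complex semisimple Lie algebras, and no compatibility with filtrations or coproducts is assumed. We also construct a universal $K$-matrix for every pair. With it we show that the reflection algebra of any finite dimensional Yangian module that is faithful over the Lie algebra is the tensor product of the twisted Yangian and a polynomial ring. The isomorphisms for $\fso_5\cong\fsp_4$ and $\fso_6\cong\fsl_4$ are given explicitly.
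\end{abstract}

\maketitle

\section{Introduction}

To an involution $\theta$ of a complex semisimple Lie algebra $\g$ one attaches a twisted Yangian, a coideal subalgebra of the Yangian $Y(\g)$ that deforms $U(\g[t]^\theta)$. For classical $\g$, these algebras were defined through the reflection equation \cite{Sk} in the vector representation by Olshanskii \cite{Ol}, Molev and Ragoucy \cite{MR}, and Guay and Regelskis \cite{GR}. Since the definition depends on the representation, isomorphic symmetric pairs can lead to very different presentations. Guay, Regelskis and Wendlandt \cite{GRW} asked which of these algebras coincide. They found the isomorphisms that come from $\fsp_2\cong\fso_3\cong\fsl_2$ and $\fso_4\cong\fsl_2\op\fsl_2$, except for the pair $(\fso_4,\fso_3)$, and conjectured similar ones for $\fso_5\cong\fsp_4$ and $\fso_6\cong\fsl_4$.

Much has been learned since. Current presentations have been found in the quasi-split types and, for classical $\g$, compared with the reflection equation; see \cite{LWZ,LZ,Re1,Re2}. The last of these papers also treats $(\fso_4,\fso_3)$. The closest work to ours is that of Lu \cite{Lu}. For simple $\g$, he classified the coideal subalgebras of $Y(\g)$ with classical limit $U(\g[t]^\theta)$ and showed that they are all isomorphic to the twisted Yangian of \cite{Ma,BR}. In particular, isomorphic symmetric pairs give isomorphic twisted Yangians, so the existence of the isomorphisms conjectured in \cite{GRW} follows from his theorem. Two questions lie outside its scope. Can non-isomorphic pairs give isomorphic algebras? Does the reflection equation present the twisted Yangian in representations other than the vector one, for instance in exceptional types?

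We answer both questions for all symmetric pairs. Our main result, Theorem~\ref{T:main}, states that \emph{two twisted Yangians, or two extended reflection algebras, are isomorphic as $\C$-algebras if and only if their symmetric pairs are isomorphic}. Yangians are the twisted Yangians of diagonal pairs, so they are included. The reflection algebras may be taken in any finite dimensional $Y(\g)$-modules that are faithful over $\g$: by Theorem~\ref{T:RE}, \emph{each such algebra is the tensor product of the twisted Yangian and a polynomial ring}. This rests on a universal $K$-matrix for the Yangian, constructed in Theorem~\ref{T:K}. As consequences we obtain explicit formulas for the isomorphisms conjectured in \cite{GRW} and, for irreducible modules, the classification and rationality of the $K$-matrices with constant term $1$.

Theorem~\ref{T:RE} is the twisted analogue of a theorem of Drinfeld \cite{Dr1} and Wendlandt \cite{We}, and its proof follows the outline of \cite{We}. For quantum affine algebras, universal $K$-matrices and their rationality are due to Appel and Vlaar \cite{AV}. Our construction is different; it uses a parity argument of the kind applied to associators in \cite{Dr3,DS}. Gombor \cite{Go} showed that rational $K$-matrices with invertible constant term always lead to symmetric pairs. The growth estimate in Section~\ref{S:growth} is modelled on those of \cite{IS,BS} for enveloping algebras.

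Section 2 fixes the notation and constructs the universal $K$-matrix. Section 3 describes twisted Yangians as subalgebras of Yangians and as quotients of reflection algebras. Section 4 states the main theorem and constructs the isomorphisms. Section 5 proves that there are no others.

\section{Symmetric pairs and the universal $K$-matrix}

\subsection{Preliminaries}

A symmetric pair $(\g,\theta)$ consists of a nonzero complex semisimple Lie algebra and an automorphism with $\theta^2=\id$; we allow $\theta=\id$. Every pair is a direct sum of indecomposable ones. In an indecomposable pair, either $\g=\fs$ is simple, or $\g=\fs\op\fs$ with $\fs$ simple and $\theta$ the flip (the diagonal pair).

Let $\g_{(n)}$ be the $(-1)^n$-eigenspace of $\theta$. Put $\fk=\g_{(0)}$ and $\fp=\g_{(1)}$, and let $\fz$ be the centre of $\fk$. Fix a non-degenerate invariant symmetric form preserved by $\theta$ and an orthonormal basis $\{x_a\}$ of eigenvectors of $\theta$, and set $\Omega=\sum_a x_a\ot x_a$. The twisted current algebra is
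\[
\fL=\g[t]^\theta=\textstyle\bigoplus_{n\ge0}\g_{(n)}t^n=\fk\op\fL_+ .
\]
Since $\g$ is perfect, $\g_{(n)}=[\fk,\g_{(n)}]+[\fp,\g_{(n-1)}]$. Hence $\fL$ is generated in degrees at most $2$, and
\begin{equation}\label{perfect}
\fL_+\subset[\fk+\fp t,\fL],\qquad \fL=\fz\op[\fL,\fL].
\end{equation}
Evaluation at $k$ nonzero points with distinct squares maps $\fL$ onto $\g^{\op k}$.

The coefficient of $u^{-r}$ in a series $A(u)$ is written $A^{(r)}$, and subscripts indicate tensor factors. An identity between products of power series in $u^{-1}$, $v^{-1}$, $(u\pm v)^{-1}$ is read one total degree at a time. In each degree it is an identity between finite sums with coefficients in $\C(u,v)$, so it does not depend on a region of expansion.

\subsection{Yangians and the universal $R$-matrix}\label{S:Y}

The Yangian $Y=Y(\g)$ is the tensor product of the Yangians of the simple ideals of $\g$ \cite{Dr1}. It is a Hopf algebra generated by elements $x$ and $J(x)$, $x\in\g$, where $x$ is primitive, $[x,J(y)]=J([x,y])$ and
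\[
\Delta(J(x))=J(x)\ot1+1\ot J(x)+\tfrac12[x\ot1,\Omega].
\]
The filtration $F_n$ given by $\deg x=0$, $\deg J(x)=1$ satisfies $\gr Y=U(\g[t])$. The \emph{symbol} of $y\in F_n$ is its class in $F_n/F_{n-1}$. We will use the following known facts.

\begin{itemize}
\item There are maps $\tau_a$ ($a\in\C$), $\psi$ and $\sigma$ from $Y$ to itself such that
\begin{gather*}
\tau_a(x)=x,\quad\tau_a(J(x))=J(x)+ax,\qquad \psi(x)=\theta x,\quad\psi(J(x))=-J(\theta x),\\
\sigma(x)=-x,\quad\sigma(J(x))=-J(x).
\end{gather*}
The shift $\tau_a$ is a Hopf automorphism. The involution $\psi$ preserves the product and reverses the coproduct, and $\psi\tau_a=\tau_{-a}\psi$. The involution $\sigma$ is the antipode composed with a shift in each simple factor. It reverses both the product and the coproduct, and it commutes with $\tau_a$ and $\psi$. For a module $(V,\rho)$ we write $V(a)=(V,\rho\tau_a)$.

\item By \cite[Theorem 3]{Dr1}, proved in \cite{GTW}, there is a unique $\cR(u)\in1+u^{-1}Y^{\ot2}[[u^{-1}]]$ such that
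\begin{gather}
\cR(u)\,(\tau_u\ot\id)\Delta^{\rm op}(y)=(\tau_u\ot\id)\Delta(y)\,\cR(u)\qquad(y\in Y),\label{R1}\\
(\Delta\ot\id)\cR(u)=\cR_{23}(u)\cR_{13}(u),\qquad(\id\ot\Delta)\cR(u)=\cR_{12}(u)\cR_{13}(u).\label{R2}
\end{gather}
(It is the inverse of the series in \cite{GTW}.) It satisfies
\begin{gather}
\cR(u)^{-1}=\cR_{21}(-u),\qquad(\tau_a\ot\tau_b)\cR(u)=\cR(u+a-b),\label{R3}\\
\cR^{(1)}=-\Omega,\qquad\cR^{(2)}=\tfrac12\Omega^2+\textstyle\sum_a\big(J(x_a)\ot x_a-x_a\ot J(x_a)\big).\label{R4}
\end{gather}

\item Let $\g$ be simple. The following irreducible $\g$-modules extend to $Y$ with $J=0$ \cite[Theorem 7]{Dr1}: the smallest non-trivial module if $\g\ne E_8$; the fundamental modules of $\fsp_N$; and the modules of highest weight $k\omega_i$ if $\alpha_i$ has coefficient $1$ in the highest root.

\item Let $\g$ be simple. The finite dimensional irreducible $Y$-modules of highest weight $\omega_i$, called fundamental, are shifts of one another. If $V$ is fundamental, then $V(a_1)\ot\cdots\ot V(a_k)$ is irreducible for generic $a_j$, and $V(c)\ot V$ is reducible for some $c\neq0$. For $\fso_N$ with $N\ge7$, the second fundamental module has dimension $\binom N2+1$. See \cite{CP,TG}.
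\end{itemize}

We record two consequences. First,
\begin{equation}\label{R5}
\cR^{(k)}\in F_{k-1}(Y\ot Y)\quad\text{has symbol}\quad-\Omega\,(t_2-t_1)^{k-1}.
\end{equation}
Indeed, let $k\ge2$ and $\cR^{(k)}\in F_n$ with $n\ge k-1$. By induction and \eqref{R2}, its symbol is primitive in both factors, so it lies in $(\g\ot\g)[t_1,t_2]$. By \eqref{R3}, its partial derivatives are $\mp(k-1)$ times the symbol of $\cR^{(k-1)}$ in degree $n-1$, and this gives \eqref{R5}.

Second, uniqueness gives $(\sigma\ot\sigma)\cR(u)=\cR(u)$ and $(\psi\ot\psi)\cR(u)=\cR_{21}(u)$. Therefore $\cR^\psi(u)=(\id\ot\psi)\cR(u)$ satisfies
\begin{gather}
\cR^\psi_{21}=\cR^\psi=(\sigma\ot\sigma)\cR^\psi,\qquad(\tau_a\ot\tau_b)\cR^\psi(u)=\cR^\psi(u+a+b),\label{Q1}\\
(\Delta\ot\id)\cR^\psi=\cR^\psi_{23}\cR^\psi_{13},\qquad(\id\ot\Delta)\cR^\psi=\cR^\psi_{13}\cR^\psi_{12}.\label{Q2}
\end{gather}

\subsection{The universal $K$-matrix and the reflection equation}

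For $y\in Y$ and $c\in Y\ot Y$ put
\[
dy=\Delta(y)-y\ot1-1\ot y,\qquad dc=(\Delta\ot\id)c+c\ot1-(\id\ot\Delta)c-1\ot c,
\]
and $c^*=(\sigma\ot\sigma)c_{21}$. Then $d^2y=0$, the map $*$ reverses products, and $(dy)^*=d(\sigma y)$.

\begin{lemma}\label{L:coh}
If $dc=0$ and $c^*=c$, then $c=dy$ for a unique $y\in Y$ with $\sigma y=y$.
\end{lemma}

\begin{proof}
In $U=U(\g[t])$ the kernel of $d$ is $\g[t]$, and in $U\ot U$ it is $dU\op\Lambda^2\g[t]$ \cite[Proposition 2.2]{Dr3}. Since $\gr\sigma$ is the antipode of $U$, it acts by $-1$ on $\g[t]$, and $*$ acts by $-1$ on $\Lambda^2\g[t]$. So the statement holds in $U$, in each degree. Uniqueness in $Y$ follows by taking symbols. If $c\in F_n$, we find a $\sigma$-invariant $y\in F_n$ with $c-dy\in F_{n-1}$, and existence follows by induction on $n$.
\end{proof}

\begin{thrm}\label{T:K}
There is a unique series $\cK(u)\in1+u^{-1}Y[[u^{-1}]]$ such that
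\begin{equation}\label{K}
\sigma(\cK(u))=\cK(u),\qquad\Delta(\cK(u))=\cK_2(u)\,\cR^\psi(2u)\,\cK_1(u).
\end{equation}
It satisfies $\tau_a(\cK(u))=\cK(u+a)$.
\end{thrm}

\begin{proof}
Write $\cR^\psi$ for $\cR^\psi(2u)$. Suppose that $K=1+\sum_{0<r<n}\cK^{(r)}u^{-r}$ is $\sigma$-invariant and that
\[
\Delta(K)\equiv K_2\cR^\psi K_1-c\,u^{-n}\pmod{u^{-n-1}}.
\]
Both $\Delta(K)$ and $K_2\cR^\psi K_1$ are fixed by $*$, so $c^*=c$. By \eqref{Q2}, modulo $u^{-n-1}$,
\begin{align*}
(\Delta\ot\id)\Delta(K)&\equiv K_3\cR^\psi_{23}\cR^\psi_{13}K_2\cR^\psi_{12}K_1-\big((\Delta\ot\id)c+c\ot1\big)u^{-n},\\
(\id\ot\Delta)\Delta(K)&\equiv K_3\cR^\psi_{23}K_2\cR^\psi_{13}\cR^\psi_{12}K_1-\big((\id\ot\Delta)c+1\ot c\big)u^{-n}.
\end{align*}
As $K_2$ commutes with $\cR^\psi_{13}$, we get $dc=0$. At order $u^{-n}$, the conditions \eqref{K} read $\sigma\cK^{(n)}=\cK^{(n)}$ and $d\cK^{(n)}=c$. They have exactly one solution by Lemma~\ref{L:coh}. Finally, $\tau_a(\cK(u-a))$ also satisfies \eqref{K}, by \eqref{Q1}.
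\end{proof}

Following Sklyanin's construction \cite{Sk}, set
\[
\cS(u)=\cR(u)\,\cK_1(u)\,\cR^\psi(u)\in(Y\ot Y)[[u^{-1}]].
\]
Then $(\id\ot\eps)\cS(u)=\cK(u)$ and $(\tau_a\ot\id)\cS(u)=\cS(u+a)$.

\begin{prop}\label{P:S}
We have
\begin{gather}
(\id\ot\Delta)\cS(u)=\cR_{12}(u)\,\cS_{13}(u)\,\cR^\psi_{12}(u),\label{S1}\\
(\Delta\ot\id)\cS(u)=\cS_{23}(u)\,\cR^\psi_{12}(2u)\,\cS_{13}(u),\label{S2}\\
\cR_{12}(u-v)\,\cS_{13}(u)\,\cR^\psi_{12}(u+v)\,\cS_{23}(v)=\cS_{23}(v)\,\cR^\psi_{12}(u+v)\,\cS_{13}(u)\,\cR_{12}(u-v).\label{S3}
\end{gather}
The reflection equation \eqref{S3} also holds with $\cK_1,\cK_2$ in place of $\cS_{13},\cS_{23}$.
\end{prop}

\begin{proof}
Equation \eqref{S1} follows from \eqref{R2} and \eqref{Q2}. Applying \eqref{R1} to the first factor of $\cR^\psi(v)$ gives
\[
\cR_{12}(u)\,\cR^\psi_{13}(u+v)\,\cR^\psi_{23}(v)=\cR^\psi_{23}(v)\,\cR^\psi_{13}(u+v)\,\cR_{12}(u).
\]
Put $v=u$ and exchange the factors $2$ and $3$. The result allows us to reverse the bracket in
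\[
(\Delta\ot\id)\cS(u)=\cR_{23}(u)\cK_2(u)\big(\cR_{13}(u)\cR^\psi_{12}(2u)\cR^\psi_{23}(u)\big)\cK_1(u)\cR^\psi_{13}(u),
\]
which proves \eqref{S2}. To obtain \eqref{S3}, apply \eqref{R1}, with $u-v$ in place of $u$, to the first factor of $\cS(v)$ and use \eqref{S2}. The last claim follows by applying $\eps$ to the third factor.
\end{proof}

\section{Twisted Yangians and reflection algebras}

We call a $Y$-module $(V,\rho)$ \emph{$\g$-faithful} if it is finite dimensional and $\rho|_\g$ is injective, and we then identify $\g$ with $\rho(\g)$. Let $R_V$, $R_V^\psi$, $K_V$ be the images of $\cR$, $\cR^\psi$, $\cK$, and put $\cS_V=(\rho\ot\id)\cS$.

\subsection{Twisted Yangians as coideal subalgebras}\label{S:B}

\begin{defn}
The twisted Yangian $B=Y(\g,\theta)^{tw}$ is the subalgebra of $Y$ generated by the elements $(f\ot\id)\cS^{(r)}$ with $f\in Y^*$ and $r\ge1$.
\end{defn}

\begin{prop}\label{P:PBW}
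We have $\Delta(B)\subset Y\ot B$ and $\gr B=U(\fL)$. Moreover,
\begin{equation}\label{int}
\tau_v(b)\,\cK(v)=\cK(v)\,\tau_v\psi(b)\qquad(b\in B).
\end{equation}
\end{prop}

\begin{proof}
The coideal property follows from \eqref{S1}. Expanded in powers of $u^{-1}$, the reflection equation for $\cK$ says that
$(\id\ot\tau_v)\cS(u)\cdot\cK_2(v)=\cK_2(v)\cdot(\id\ot\tau_v\psi)\cS(u)$.
So \eqref{int} holds for the generators of $B$, and hence for all of $B$.

By \eqref{R5}, the element $\cS^{(r)}-\cK^{(r)}\ot1$ lies in $Y\ot F_{r-1}$, and its symbol in the second factor is
\begin{equation}\label{symb}
-2\textstyle\sum_{x_a\in\g_{(r-1)}}x_a\ot x_at^{r-1}.
\end{equation}
Thus $\gr B\supset U(\fL)$. Now $\gr B$ is a coideal subalgebra of the cocommutative Hopf algebra $U(\g[t])$, so it is a sub-bialgebra. Hence it equals $U(\mathfrak b)$ for a graded Lie subalgebra $\mathfrak b\subset\g[t]$. If $b\in B$ has symbol $xt^n$, the coefficient of $v^n$ in \eqref{int} gives $x=(-1)^n\theta x$. Therefore $\mathfrak b=\fL$.
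\end{proof}

For simple $\g$, the existence of such a coideal subalgebra was proved by another method in \cite{Lu}. The classification given there identifies $B$ with the twisted Yangian of \cite{Ma,BR}; we will not need this.

By uniqueness, $\cR$ and $\cK$ factor over a direct sum of pairs. So $B$ is the tensor product of the twisted Yangians of the indecomposable summands. For an indecomposable pair the form is unique up to a scalar, and changing it only rescales $J$ and $u$. Hence $B$ depends only on the isomorphism class of $(\g,\theta)$. For the diagonal pair, $\id\ot\eps:B\to Y(\fs)$ is an isomorphism, because the first projection $\fL\to\fs[t]$ is one.

\begin{lemma}\label{L:lin}
If $a_i,b_i\in B$ satisfy $\sum_ia_iyb_i=0$ for all $y\in B$, then $\sum_ia_i\ot b_i=0$. In particular, the centre of $B$ is $\C$.
\end{lemma}

\begin{proof}
Taking symbols, we may replace $B$ by $U(\fL)$. The statement is true in a matrix algebra. So it suffices to show that any finite dimensional subspace $E\subset U(\fL)$ injects into $\End M$ for some finite dimensional simple $\fL$-module $M$.

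Let $W$ be a faithful irreducible $\g$-module, and let $\fL$ act on $M=W^{\ot k}$ by evaluation at $1,\dots,k$. Let $0\ne y\in E$ have leading PBW term $f\in S^m\fL\subset\g^{\ot m}[t_1,\dots,t_m]$. Write $\End W=\C\op\fsl(W)$. The component of $y|_M$ that is traceless exactly in the factors $i_1<\dots<i_m$ is a nonzero multiple of $f(i_1,\dots,i_m)$. Since $m$ and $\deg f$ are bounded on $E$, these values cannot all vanish once $k$ is large.
\end{proof}

\subsection{Extended reflection algebras in an arbitrary representation}

\begin{defn}
Let $V$ be $\g$-faithful. The extended reflection algebra $\wt X_V=\wt X_V(\g,\theta)^{tw}$ is generated by the matrix entries of the coefficients of $S(u)=1+\sum_{r\ge1}S^{(r)}u^{-r}$, where $S^{(r)}\in\End V\ot\wt X_V$, subject to
\begin{equation}\label{RE}
R_V(u-v)\,S_1(u)\,R_V^\psi(u+v)\,S_2(v)=S_2(v)\,R_V^\psi(u+v)\,S_1(u)\,R_V(u-v).
\end{equation}
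\end{defn}

Let $\{e_i\}$ be a basis of $\cE=\End_YV$. Let $\cZ_V$ be the polynomial ring in variables $z_i^{(r)}$, $r\ge1$, and put $Z(u)=1+\sum_{i,r}e_i\ot z_i^{(r)}u^{-r}$.

\begin{thrm}\label{T:RE}
For every symmetric pair and every $\g$-faithful module $V$, the assignment $S(u)\mapsto Z(u)\,\cS_V(u)$ defines an algebra isomorphism
\[
\Phi_V:\wt X_V(\g,\theta)^{tw}\longrightarrow\cZ_V\ot Y(\g,\theta)^{tw}.
\]
The centre of $\wt X_V$ is mapped onto $\cZ_V$.
\end{thrm}

\begin{proof}
The series $\cS_V(u)$ satisfies \eqref{RE} by \eqref{S3}. The series $Z_1(u)$ and $Z_2(v)$ commute with each other and with every factor of that equation. So $\Phi_V$ is a homomorphism. It is filtered if $S^{(r)}$ and $z_i^{(r)}$ are given degree $r-1$.

Put $D(u)=S(u)-K_V(u)$, and let $s^{(r)}\in\End V\ot\gr_{r-1}\wt X_V$ be the symbol of $D^{(r)}$. The entries of the $s^{(r)}$ generate $\gr\wt X_V$. Substitute $S=K_V+D$ in \eqref{RE}. The terms without $D$ cancel, since $K_V$ satisfies \eqref{RE}. Every other term carries a factor
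\[
(u-v)^{-i}(u+v)^{-j}u^{-p}v^{-q},
\]
where $p$ and $q$ come from $S_1(u)$ and $S_2(v)$. Its filtration degree is at most $p+q-1$, and at most $p+q-2$ if $p,q\ge1$.

\smallskip
\emph{Step 1: linear relations.} Fix $k,r\ge1$. Take the part of \eqref{RE} of total degree $-k-r$, and the coefficient of $(u-v)^{-k}$ in its Laurent expansion at $u=v$. Only terms with $i\ge k$ contribute, and these have $j+p+q\le r$. Modulo $F_{r-2}$, the surviving terms have $i=k$, $j=0$ and $\{p,q\}=\{r,0\}$. The same argument applies at $u=-v$, where we take $k=1$. We obtain
\begin{equation}\label{lin}
\big[R_V^{(k)},\,s_1^{(r)}+s_2^{(r)}\big]=0,\qquad\big[(\id\ot\theta)\Omega,\,(-1)^{r-1}s_1^{(r)}+s_2^{(r)}\big]=0 .
\end{equation}

Let $s\in\End V$ satisfy these equations. For $k=1$ we have $\sum_a[s,x_a]\ot x_a=-\sum_ax_a\ot[s,x_a]$, so $[s,\g]\subset\g$. All derivations of $\g$ are inner, so $s=x+e$ with $x\in\g$ and $[e,\g]=0$. For $k=2$, \eqref{R4} now gives
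\[
\textstyle\sum_a[e,\rho J(x_a)]\ot x_a=\sum_ax_a\ot[e,\rho J(x_a)],
\]
so $[e,\rho J(x_a)]\in\g$. This element is orthogonal to $\g$ for the trace form of $V$, because $e$ commutes with $\g$. That form is non-degenerate on $\g$, so $e\in\cE$. The second equation in \eqref{lin} then says that $x-(-1)^{r-1}\theta x$ is central in $\g$, that is, $x\in\g_{(r-1)}$. We can therefore write
\[
s^{(r)}=-2\textstyle\sum_{x_a\in\g_{(r-1)}}x_a\ot\xi_a^{(r)}+\sum_ie_i\ot\zeta_i^{(r)} .
\]

\emph{Step 2: commutators.} Take the part of \eqref{RE} of total degree $-n$ modulo $F_{n-3}$. The terms with $i=j=0$ give $\sum_{p+q=n}[s_1^{(p)},s_2^{(q)}]u^{-p}v^{-q}$. The only other surviving terms have $i+j=1$ and $pq=0$, and they are linear in $s^{(n-1)}$. So the $\xi_a^{(r)}$ and $\zeta_i^{(r)}$ span a Lie algebra, and ordered monomials in them span $\gr\wt X_V$.

By \eqref{symb}, $\gr\Phi_V$ sends $\xi_a^{(r)}$ to $x_at^{r-1}$ and $\zeta_i^{(r)}$ to $z_i^{(r)}$. It thus maps the ordered monomials to the PBW basis of $\cZ_V\ot U(\fL)=\gr(\cZ_V\ot B)$. Hence $\gr\Phi_V$ is bijective, and so is $\Phi_V$. The claim about the centre follows from Lemma~\ref{L:lin}.
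\end{proof}

\subsection{One-dimensional representations and rational $K$-matrices}

The characters in the next lemma also appear in \cite{BR,Lu}.

\begin{lemma}\label{L:char}
Every $\la\in\fz^*$ extends to a unique character $\chi_\la$ of $B$.
\end{lemma}

\begin{proof}
By \eqref{perfect}, the abelianization of $B$ is a quotient of $U(\fz)$. This gives uniqueness. For existence we may assume that the pair is indecomposable and $\fz\ne0$. Then $\g$ is simple, $\dim\fz=1$, and $\fk$ is the Levi subalgebra obtained by deleting a simple root $\alpha_i$ with coefficient $1$ in the highest root. Also $\fp=\fp^+\op\fp^-$ with $\fp^\pm$ irreducible over $\fk$, and $[\fp,\fp]=\fk$. It suffices to find infinitely many characters.

Choose a $\fk$-equivariant map $b:\fp\to B$ with $b(y)\in J(y)+U(\g)$. Then $\fk$ and $b(\fp)$ generate $B$. Let $V$ be the irreducible $\g$-module of highest weight $k\omega_i$, $k\ge1$, with $J=0$, and let $\eta\in V(a)$ be a highest weight vector. The line $\C\eta$ is $\fk$-stable. Comparing weights, we get $b(\fp^+)\eta=0$ and $b(f_i)\eta=(a+c)f_i\eta$, where $f_i\in\g_{-\alpha_i}$ and $c$ does not depend on $a$. For $a=-c$, equivariance gives $b(\fp^-)\eta=0$. So $\C\eta$ is a $B$-submodule of weight $k\omega_i$.
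\end{proof}

\begin{lemma}\label{L:irr}
Let $(V,\rho)$ be a finite dimensional irreducible $Y$-module, let $\la\in\fz^*$, and put $\pi_u=(\rho\tau_u\ot\chi_\la)\Delta$. Then $\pi_u(B)$ spans $\End V\ot\C(u)$ over $\C(u)$.
\end{lemma}

\begin{proof}
Consider the elements of the span that are regular at $u=\infty$. Their values there form a subalgebra $A\subset\End V$. If $b\in B$ has symbol $xt^n$ with $n\ge1$, then so does $(\id\ot\chi_\la)\Delta(b)$. Hence
\begin{equation}\label{asym}
u^{-n}\pi_u(b)=\rho(x)+u^{-1}\rho\big(nJ(x)+y\big)+O(u^{-2})\quad\text{for some } y\in U(\g).
\end{equation}
Thus $\rho(\g)\subset A$. Subtracting the expressions for $xt^{n+2}$ and $xt^n$ and multiplying by $u$ gives $\rho J(\g)\subset A$. So $A=\End V$, and the lemma follows.
\end{proof}

\begin{crl}
Let $V$ be irreducible and $\g$-faithful. The solutions of \eqref{RE} in $1+u^{-1}\End V[[u^{-1}]]$ are exactly the series
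\[
f(u)\,K_\la(u),\qquad K_\la(u)=(\rho\ot\chi_\la)\cS(u),\quad\la\in\fz^*,\quad f(u)\in1+u^{-1}\C[[u^{-1}]].
\]
They are pairwise distinct, and each is a scalar series times a rational function of $u$.
\end{crl}

\begin{proof}
The solutions are the characters of $\wt X_V\cong\cZ_V\ot B$, which proves the first two claims. Put $\pi'_v=(\rho\tau_v\psi\ot\chi_\la)\Delta$. By \eqref{S1}, the reflection equation for $K_\la$ says that $K=K_\la(v)$ solves the linear system $\pi_v(b)K=K\pi'_v(b)$, $b\in B$. By Lemma~\ref{L:irr}, the solution space over $\C((v^{-1}))$ is one-dimensional. The system has polynomial coefficients, so this space is spanned by a rational solution.
\end{proof}

\section{Isomorphisms between twisted Yangians}

\subsection{The main theorem and fusion}

\begin{thrm}\label{T:main}
Let $(\g,\theta)$ and $(\g',\theta')$ be symmetric pairs. Let $V$ be a $\g$-faithful $Y(\g)$-module and $V'$ a $\g'$-faithful $Y(\g')$-module. The following are equivalent:
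\begin{enumerate}
\item $(\g,\theta)\cong(\g',\theta')$;
\item $Y(\g,\theta)^{tw}\cong Y(\g',\theta')^{tw}$ as $\C$-algebras;
\item $\wt X_V(\g,\theta)^{tw}\cong\wt X_{V'}(\g',\theta')^{tw}$ as $\C$-algebras.
\end{enumerate}
\end{thrm}

We saw in Section~\ref{S:B} that (1) implies (2). Statements (2) and (3) are equivalent by Theorem~\ref{T:RE}. Indeed, $\cZ_V$ is a polynomial ring in countably many variables, and $B$ is the quotient of $\wt X_V$ defined by any character of its centre. That (2) implies (1) is proved in Section~\ref{S:conv}. We first make the isomorphisms in (3) explicit, in the manner of the fusion procedure of \cite{MN}.

Given $a_1,\dots,a_m\in\C$, put $u_k=u+a_k$ and define series with coefficients in $(\End V)^{\ot m}\ot\wt X_V$ by
\[
S_{[1]}(u)=S_1(u_1),\qquad S_{[k]}(u)=S_k(u_k)\,R^\psi_{V,k-1,k}(u_{k-1}+u_k)\cdots R^\psi_{V,1,k}(u_1+u_k)\,S_{[k-1]}(u).
\]

\begin{prop}\label{P:fus}
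Let $V$ and $W$ be irreducible and $\g$-faithful, with $W$ a subquotient of $M=V(a_1)\ot\cdots\ot V(a_m)$. Then $S_{[m]}(u)$ acts on $W$, and $S(u)\mapsto S_{[m]}(u)|_W$ defines an isomorphism $\wt X_W\to\wt X_V$.
\end{prop}

\begin{proof}
Here $Z(u)=z(u)$ is a scalar series. By \eqref{S2} and \eqref{Q2},
\[
\Phi_V(S_{[m]}(u))=z(u_1)\cdots z(u_m)\,\cS_M(u),
\]
and $\cS_M(u)$ induces $\cS_W(u)$ on $W$. Under $\Phi_W$ and $\Phi_V$, the map in question becomes the identity of $B$ tensored with $z(u)\mapsto z(u_1)\cdots z(u_m)$. The latter sends $z^{(r)}$ to $mz^{(r)}$ plus a polynomial in $z^{(1)},\dots,z^{(r-1)}$, so it is bijective.
\end{proof}

\subsection{Twisted Yangians of classical types}

We use the notation of \cite[Sections 2 and 3]{GRW}. Thus $P$ is the flip of $\C^N\ot\C^N$, the superscript $t$ is the orthogonal or symplectic transpose, $Q=P^{t_1}$, and
\[
R(u)=1-\frac Pu\quad\text{for }\fsl_N,\qquad R(u)=1-\frac Pu+\frac Q{u-\kappa},\quad\kappa=\frac N2\mp1,\quad\text{for }\fso_N,\ \fsp_N.
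\]
When $\theta$ is conjugation by a matrix $\cG$ with $\cG^2=1$, the algebra $\wt X(\g,\fk)^{tw}$ of \cite{GRW} is generated by a matrix $\wt S(u)$ with constant term $\cG$, subject to
\[
R(u-v)\,\wt S_1(u)\,R(u+v)\,\wt S_2(v)=\wt S_2(v)\,R(u+v)\,\wt S_1(u)\,R(u-v).
\]
For $\g=\fsl_N$ it is denoted $\wt{\mathcal B}(N,q)$. When $\g=\fsl_N$ and $\theta x=-x^t$, the constant term is $1$, $R(u+v)$ is replaced by $R(-u-v)^t$, and the algebra is denoted $\wt Y^\pm(N)$.

Take $V=\C^N$ with $J=0$, and the form $\tr(xy)$ for $\fsl_N$ or $\frac12\tr(xy)$ for $\fso_N$ and $\fsp_N$. Then $R_V(u)$ is a scalar series times $R(u)$ \cite{Dr1,We}. If $\theta$ is conjugation by $\cG$, then $R_V^\psi=\cG_1R_V\cG_1=\cG_2R_V\cG_2$. If $\theta x=-x^t$, then $\rho\psi(y)=\rho(\sigma y)^t$. The antipode applied to the second factor inverts $\cR$, so in this case $R_V^\psi(u)$ is proportional to $R(c-u)^t$ for some $c$, and \eqref{R4} gives $c=N/2$. Hence the substitutions
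\begin{equation}\label{dict}
\wt S(u)=S(u)\,\cG\qquad\text{and}\qquad\wt S(u)=S(u+N/4),
\end{equation}
respectively, identify the algebras above with $\wt X_V$.

Both $\wt X(\g,\fk)^{tw}$ and the extended twisted Yangian $X(\g,\fk)^{tw}$ of \cite{GRW} are the tensor product of $Y(\g,\fk)^{tw}$ and their centre, a polynomial ring in countably many variables \cite[Section 3]{GRW}. So $Y(\g,\fk)^{tw}\cong B$, and Theorem~\ref{T:main} applies to each of the three families $\wt X$, $X$ and $Y$ of that paper.

\subsection{Twisted Yangians for the symmetric pairs of $\fso_5$, $\fso_6$ and $\fso_8$}

Let $W=\Lambda^2\C^4$ for $\fsl_4$, and let $W$ be the five-dimensional submodule of $\Lambda^2\C^4$ for $\fsp_4$. Identify $W$ with $\C^6$ or $\C^5$ so that the involutions correspond. A circle marks the matrices of the target algebra. Below, $\varepsilon=\pm1$ is the sign for which the constant terms agree.

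\begin{crl}
The following maps are isomorphisms.
\begin{enumerate}
\item From $\wt X(\fso_5,\fk)^{tw}$ with $\fk=\fso_5,\ \fso_4,\ \fso_3\op\fso_2$ to $\wt X(\fsp_4,\fk^\circ)^{tw}$ with $\fk^\circ=\fsp_4,\ \fsp_2\op\fsp_2,\ \fgl_2$, respectively:
\[
\wt S(u)\mapsto\varepsilon\,\wt S_2^\circ(2u-\tfrac12)\,R^\circ(4u)\,\wt S_1^\circ(2u+\tfrac12)\big|_W .
\]
\item From $\wt X(\fso_6,\fk)^{tw}$ with $\fk=\fso_6,\ \fgl_3,\ \fso_4\op\fso_2$ to $\wt{\mathcal B}(4,q)$ with $q=0,1,2$, respectively:
\[
\wt S(u)\mapsto\varepsilon\,\wt S_2^\circ(u-\tfrac12)\,R^\circ(2u)\,\wt S_1^\circ(u+\tfrac12)\big|_W .
\]
\item From $\wt X(\fso_6,\fk)^{tw}$ with $\fk=\fso_3\op\fso_3,\ \fso_5$ to $\wt Y^+(4),\ \wt Y^-(4)$, respectively:
\[
\wt S(u)\mapsto\wt S_2^\circ(u-\tfrac32)\,R^\circ(2-2u)^t\,\wt S_1^\circ(u-\tfrac12)\big|_W\;\cG .
\]
\end{enumerate}
Moreover, $\wt X(\fso_8,\fgl_4)^{tw}\cong\wt X(\fso_8,\fso_6\op\fso_2)^{tw}$.
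\end{crl}

\begin{proof}
On $\C^4(\frac12)\ot\C^4(-\frac12)$, the element $J(x)$ acts by $\frac12(x_1-x_2)(1+P)$, with an extra term $-\frac12[x_1,Q]$ for $\fsp_4$. Both terms vanish on $W$; for the second, note that $W$ and $\g\ot W$ have no trivial constituent. So $W$ is a submodule on which $J=0$. The form $\frac12\tr_W$ equals the chosen form on $\fsl_4$, and twice the chosen form on $\fsp_4$, which accounts for $2u$ in (1). Now apply Proposition~\ref{P:fus} and \eqref{dict}. Scalar factors may be dropped, since $S(u)\mapsto f(u)S(u)$ is an automorphism for $f(u)\in1+u^{-1}\C[[u^{-1}]]$. The two pairs for $\fso_8$ are isomorphic by triality.
\end{proof}

By Theorem~\ref{T:main} and Cartan's classification \cite[Chapter X]{He}, these isomorphisms, those of \cite{GRW}, the symmetry $q\leftrightarrow N-q$, and $Y(\fso_4,\fso_3)^{tw}\cong Y(\fsl_2)$ account for all coincidences between Yangians and twisted Yangians of classical types.

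\section{Recovering the symmetric pair from the twisted Yangian}\label{S:conv}

We now prove that (2) implies (1) in Theorem~\ref{T:main}. After reducing to indecomposable pairs, we read off invariants of $\fk$ from homology, and invariants of $\fs$ from families of simple modules.

\subsection{Growth of quotients and tensor factors}\label{S:growth}

\begin{prop}\label{P:GK}
If the pair is indecomposable, then $B$ has infinite Gelfand--Kirillov dimension, while $B/I$ has finite Gelfand--Kirillov dimension for every nonzero two-sided ideal $I$.
\end{prop}

\begin{proof}
Fix a $\g$-faithful $V$. For each basis vector $x_at^n$ of $\fL$, \eqref{symb} provides a linear combination $\beta_{a,n}$ of the entries of $\cS_V^{(n+1)}-K_V^{(n+1)}$ with that symbol. Give it \emph{weight} $n+1$. The ordered monomials in the $\beta_{a,n}$ form a basis of $B$, which proves the first claim.

\smallskip
\emph{Step 1: reduction to $S(\fL)$.} As in \cite[\S7]{Dr2}, let $\delta_k=(\id-\eps)^{\ot k}\Delta^{(k)}:Y\to Y^{\ot k}$. The spaces
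\[
Y_{\le w}=\{y\in Y:\delta_k(y)\in F_{w-k}(Y^{\ot k})\text{ for all }k\ge1\}
\]
form an algebra filtration. By \eqref{R2} and \eqref{R5}, the second tensor factors of $\cR^{(r)}$ and of $(\cR^\psi)^{(r)}$ lie in $Y_{\le r}$. Hence so do those of $\cS^{(r)}$, and a monomial of weight $w$ lies in $Y_{\le w}$.

Conversely, let $w\ge1$ be the largest weight of an ordered monomial occurring in $b\in B$, and let $k$ be the smallest length among those of weight $w$. The symbol of $\delta_k(b)$ in degree $w-k$ is the symmetrization of the part of $b$ of weight $w$ and length $k$. It is nonzero, so $b\notin Y_{\le w-1}$. Thus the ordered monomials of weight at most $w$ form a basis of $B\cap Y_{\le w}$.

By \eqref{RE}, commutators lower the weight. So the graded algebra of $B$ for this filtration is $S(\fL)$, with a Poisson bracket. By Proposition~\ref{P:PBW}, the Poisson bracket of two elements of $\fL$ is their Lie bracket plus terms of length at least two. The leading weight components of the elements of $I$ form a Poisson ideal. The shortest components of its elements span a nonzero $\fL$-stable ideal $\bar I\subset S(\fL)$, graded by weight and length, with the same Hilbert series for the weight. It suffices to show that $S(\fL)/\bar I$ grows polynomially in the weight. For the diagonal pair $\fL\cong\fs[t]\cong\fs[t^2]$, so we may now assume that $\g$ is simple.

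\smallskip
\emph{Step 2: the size of $\bar I$.} Choose $k\ge1$ and $0\ne f\in\bar I\cap S^k\fL$. The space $S^k\fL$ consists of the invariants in $\g^{\ot k}[t_1,\dots,t_k]$ of the group of signed permutations, where a sign change also acts by $\theta$ on the corresponding factor. It is a finitely generated module over $\Gamma=\C[t_1^2,\dots,t_k^2]^{\mathfrak S_k}$. Let $\mathbb F$ be the field of fractions of $\Gamma$, and put $E=\mathbb F\ot_\Gamma S^k\fL$.

By Galois descent, $E$ becomes $\g^{\ot k}\ot\C(t_1,\dots,t_k)$ after extension of scalars. This is an absolutely irreducible $\fL$-module. So the image $A$ of $U(\fL)$ spans $\End_{\mathbb F}E$. For $x,y\in\fk$, the trace of $(xt^{2j})\,y$ on $E$ is a fixed nonzero multiple of $(x,y)\sum_it_i^{2j}$. Hence the traces of elements of $A$ generate $\Gamma$. A prime ring with a polynomial identity has a nonzero ideal in common with its trace ring \cite[\S13.9]{McR}. So $A$ has a nonzero ideal $A'$ stable under $\Gamma$. It spans $\End_{\mathbb F}E$, so $A'f\subset\bar I$ is a $\Gamma$-submodule of $S^k\fL$ of full rank. Therefore
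\[
p\,S^k\fL\subset\bar I\quad\text{for some nonzero }p\in\Gamma,
\]
and $p$ can be taken homogeneous because $\bar I$ is graded.

\smallskip
\emph{Step 3: counting.} Let $t_1^{\mu_1}\cdots t_k^{\mu_k}$ be the lexicographically leading monomial of $p$. Compare monomials of $S(\fL)$ lexicographically by their decreasing sequences of exponents of $t$; this is compatible with multiplication. Suppose that $n_i-n_{i+1}>2\mu_1$ for all $i<k$ and $n_k\ge\mu_1$. Then $p\cdot\prod_ix_{a_i}t^{n_i-\mu_i}$ is a nonzero multiple of $\prod_ix_{a_i}t^{n_i}$ plus smaller monomials of the same weight and length. So $S(\fL)/\bar I$ is spanned by the monomials with no such divisor. These involve a bounded number of distinct exponents, hence of distinct variables. The number of them of weight at most $w$ is therefore bounded by a polynomial in $w$.
\end{proof}

\begin{crl}\label{C:fact}
Let $B_1,\dots,B_m$ and $B_1',\dots,B'_{m'}$ be twisted Yangians of indecomposable pairs. If there is an isomorphism $\phi:\bigotimes_iB_i\to\bigotimes_jB'_j$, then $m=m'$ and, after reordering, $B_i\cong B_i'$.
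\end{crl}

\begin{proof}
Let $\phi_j$ be $\phi$ followed by the counit on all factors except $B_j'$. The subalgebras $A_i=\phi_j(B_i)$ commute and generate $B_j'$. So one of them, with $i=i(j)$, has infinite Gelfand--Kirillov dimension. Let $C$ be generated by the others. If $\sum_la_lc_l=0$ with $a_l\in A_i$ and $c_l\in C$, then $\sum_la_lyc_l=0$ for all $y\in A_iC=B_j'$. By Lemma~\ref{L:lin}, $B'_j=A_i\ot C$.

The counit of $B_j'$ restricts to a character of $C$, so $A_i$ is a quotient of $B'_j$, as well as of $B_i$. By Proposition~\ref{P:GK}, $C=\C$ and $\phi_j:B_i\to B_j'$ is an isomorphism. Moreover, $\ker\phi_j$ is generated by the kernels of $\eps\phi$ on the $B_l$ with $l\ne i(j)$. The ideals $\ker\phi_j$ are distinct, so $j\mapsto i(j)$ is injective. By symmetry $m=m'$.
\end{proof}

From now on, the pair is indecomposable and $\fs$ is a simple ideal of $\g$.

\subsection{Homology and the fixed subalgebra}

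\begin{prop}\label{P:Tor}
For every character $\chi$ of $B$ we have $\Tor^B_*(\C_\chi,\C_\chi)\cong H_*(\fk)$. Hence the algebra $B$ determines $\dim\fk$, $\rk\fk$ and $\dim\fz$.
\end{prop}

\begin{proof}
By \cite[Chapter 8]{Ka}, $\g[t,t^{-1}]^\theta$ is the derived algebra of an affine Kac--Moody algebra modulo its centre, and $\fL_+$ is the nilradical of a parabolic subalgebra with Levi factor $\fk$ (extended by the centre and the derivation). By the theorem of Garland and Lepowsky \cite{GL}, $H_q(\fL_+)$ is a sum of irreducible modules over the Levi factor. Up to sign, their extreme weights have the form $w\hat\rho-\hat\rho$, where $\hat\rho$ is the affine Weyl vector and $w$ has length $q$. If $\fk$ acts trivially on such a module, then $w\hat\rho=\hat\rho+n\delta$, where $\delta$ is the null root. Comparing norms gives $n=0$, so $q=0$. The Hochschild--Serre spectral sequence now shows that $H_*(\fk)\to H_*(\fL)$ is an isomorphism.

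Filter the bar complex computing $\Tor^B_*(\C_\chi,\C_\chi)$ by the filtration $F_n$. The graded complex is the bar complex of $U(\fL)$ for a character vanishing on $\fL_+$, and its homology is $H_*(\fL)$. This lies in filtration degree $0$, so the spectral sequence degenerates and gives the first claim. Finally, $H_*(\fk)$ has top degree $\dim\fk$ and total dimension $2^{\rk\fk}$, and $\dim H_1(\fk)=\dim\fz$.
\end{proof}

\subsection{Families of simple modules}

Since $B$ is finitely generated, its semisimple modules of dimension $d$ form an affine variety $\cM_d$, whose coordinate ring is generated by traces \cite{Pr}. The simple modules form an open subset $\Irr_d$. By Proposition~\ref{P:Tor}, the set
\[
\mathcal D(B)=\{d\ge1:\dim\Irr_d>\dim\fz\}
\]
depends only on the algebra $B$.

\begin{prop}\label{P:D}
\textup{(1)} If $V$ is a non-trivial finite dimensional irreducible $Y(\fs)$-module, then $\dim V\in\mathcal D(B)$.

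\textup{(2)} If $d\in\mathcal D(B)$ and $d\le\dim\fs$, then $d$ is a sum of dimensions of non-trivial irreducible $\fs$-modules.
\end{prop}

\begin{proof}
Proof of (1): View $V$ as a $Y$-module and consider the morphism $\C\times\fz^*\to\cM_{\dim V}$ that sends $(a,\la)$ to the module $\pi_a$ of Lemma~\ref{L:irr}. By that lemma, its generic value is simple. The trace on $\fz$ determines $\la$. Choose $x\in\fk$ with $\tr\rho(x)^2\ne0$, and $b\in B$ with symbol $xt^2$. By \eqref{asym}, $\tr\pi_a(b^2)$ has degree $4$ in $a$ for each $\la$. So the morphism has finite fibres.

\smallskip
Proof of (2): We degenerate a family of simple $B$-modules to an indecomposable $\fL$-module.

\emph{Step 1: a curve of modules.} The adjoint action of $\fz$ on $B$ is semisimple, and its weights generate a countable group. So $\fz$ acts semisimply on a finite dimensional simple module, with weights in one coset of this group. Hence only countably many $\fk$-module structures occur in a fibre of the trace map $\Irr_d\to\fz^*$. Some fibre has positive dimension, so infinitely many simple modules of dimension $d$ have the same restriction to $\fk$.

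Consider the variety of irreducible representations $B\to M_d(\C)$ with this fixed restriction. It contains an irreducible curve on which some trace is not constant. Expanding at a pole of this trace, we obtain a homomorphism $\pi:B\to M_d(\mathbb K)$, where $\mathbb K=\C((s))\supset\cO=\C[[s]]$, such that
\[
\mathbb K\,\pi(B)=M_d(\mathbb K),\qquad\pi(\fk)\subset M_d(\C),\qquad\tr\pi(B)\not\subset\cO.
\]

\emph{Step 2: rescaling.} Choose $b_1,\dots,b_l\in B$ whose symbols form a homogeneous basis of $\fL$ in degrees at most $2$. For a word $w$ in these elements, let $|w|$ be the sum of their degrees. Then $F_nB$ is spanned by the words with $|w|\le n$. By \cite{Pr}, the trace of any word in $l$ matrices of size $d$ is a polynomial in the traces of finitely many words. Words with $|w|=0$ have constant trace. So, after replacing $s$ by a root of it, there is a positive power $\hbar$ of $s$ such that $\hbar^{|w|}\tr\pi(w)\in\cO$ for all $w$, and this element is a unit for some $w_0$ with $|w_0|>0$.

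The $\cO$-algebra $\Lambda=\sum_n\cO\,\hbar^n\pi(F_nB)$ contains a basis of $M_d(\mathbb K)$, and its traces lie in $\cO$. So it lies in the $\cO$-span of the dual basis and is finite over $\cO$. As in \cite{Th}, choose a primitive idempotent $e\in\Lambda$ and $0\ne\eta\in e\,\mathbb K^d$, and put $M=\Lambda\eta/s\Lambda\eta$. Then $\dim M=d$. Being a quotient of $\Lambda e$, the module $M$ has a unique maximal submodule, so it is indecomposable. The maps $b+F_{n-1}\mapsto\hbar^n\pi(b)$ define a surjection $U(\fL)\to\Lambda/s\Lambda$. Thus $M$ is an indecomposable $\fL$-module, and the symbol of $w_0$ has nonzero trace on it.

\emph{Step 3: an action of $\fs$.} For the diagonal pair, identify $\fL$ with $\fs[t^2]$. The annihilator of $M$ in $\fL$ has finite codimension, so it contains $p\,(\fk+\fp t)$ for some $0\neq p\in\C[t^2]$. By \eqref{perfect} it contains $t^2p\,\fL$. Hence $\fL$ acts through a quotient
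\[
\fL/t^{2k}\fL\ \op\ \textstyle\bigoplus_j\mathfrak a_j,\qquad\mathfrak a_j=\fs\ot\C[t]/(t-z_j)^k,\quad z_j\ne0 .
\]
The image of $\fL_+$ in the first summand is a nilpotent ideal contained in the derived algebra, so it kills all finite dimensional simple modules of that summand. In view of $w_0$, some $\mathfrak a=\mathfrak a_j$ acts non-trivially. Then so does its subalgebra $\fs=\fs\ot1$.

Write $M=M^\fs\op\fs M$. Both parts are stable under the summands other than $\mathfrak a$. Suppose that $M^\fs\ne0$. As $d\le\dim\fs$, the adjoint module does not occur in $M$. So all $\fs$-equivariant maps $\mathfrak a\ot M^\fs\to M$ and $\mathfrak a\ot M\to M^\fs$ vanish, and both parts are also stable under $\mathfrak a$. This contradicts indecomposability. Hence $M^\fs=0$.
\end{proof}

\subsection{Twisted Yangians for the trivial and the diagonal pair}

The pair $(\fs,\id)$ and the diagonal pair have isomorphic twisted current algebras, and a separate argument is needed to tell them apart.

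\begin{prop}\label{P:diag}
For simple $\fs$, the algebra $B=Y(\fs,\id)^{tw}$ is not isomorphic to $Y(\fs)$.
\end{prop}

\begin{proof}
Let $(V,\rho)$ be a fundamental $Y(\fs)$-module of highest weight $\omega$. Then $\rho\psi$ is a shift of $\rho$, so after shifting $V$ we may assume that $\rho\psi\cong\rho$. Consider the $B$-modules $V(a_1)\ot V(a_2)\ot V(a_3)$, of dimension $d$. By Section~\ref{S:Y} and Lemma~\ref{L:irr}, they are generically simple. The trace of $b\in B$ is symmetric in the $a_i$ by \eqref{R1}. It is even in $a_3$ by \eqref{int} and the coideal property. If $b$ has symbol $xt^{2j}$ and $(x,y)\ne0$, the leading term of $\tr(by)$ is a nonzero multiple of $\sum_ia_i^{2j}$. So the traces generate $\C[a_1^2,a_2^2,a_3^2]^{\mathfrak S_3}$. The family therefore defines a closed subvariety $\cF\subset\cM_d$, isomorphic to the variety of unordered triples $\{a_1^2,a_2^2,a_3^2\}$.

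We claim that $\cF$ is an irreducible component of $\cM_d$. Let $\cF'\supset\cF$ be a component. Its modules are all isomorphic to $V^{\ot3}$ over $\fs$, so their weight space of weight $3\omega$ is a line. The weight zero subalgebra of $B$ acts on this line by regular functions on $\cF'$. These form an algebra $A$, and they separate the simple modules. Let $I$ be the left ideal of $B$ that kills all these lines. Then $A=(B/I)_{3\omega}$, and $\gr I$ contains $\mathfrak n^+[t^2]$, $h_i-3\omega(h_i)$ and $f_i^{3\omega(h_i)+1}$, in the usual notation for $\fs$. So $\gr(B/I)$ is a quotient of the global Weyl module of $\fs[t^2]$ of highest weight $3\omega$. The top weight space of that module is the ring of symmetric polynomials in three variables \cite{CFK}. Hence $\dim F_nA=O(n^3)$, so $\dim\cF'\le3$, and the claim follows.

Choose $c\ne0$ with $V(c)\ot V$ reducible, and let $H\subset\cF$ be the image of
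\[
\nu:\C^2\to\cF,\qquad(y^2,z^2)\mapsto\{(y+c/2)^2,\,(y-c/2)^2,\,z^2\}.
\]
The surface $H$ is an irreducible component of $\cF\setminus\Irr_d$. The map $\nu$ is finite and birational onto $H$, so it is the normalization. A triple has more than one preimage exactly when it is $\{(a-c)^2,a^2,(a+c)^2\}$ with $a\ne0$. The preimages of these triples form the curve
\[
\Sigma=\{((a+c/2)^2,\,(a-c)^2):a\ne0\}\cong\C^\times.
\]

Now suppose that $B\cong Y(\fs)$. The shifts of $Y(\fs)$ then give an algebraic action of the additive group on $\cM_d$. For any $Y(\fs)$-module, $\tr(\tau_a(J(x))\,y)=\tr(J(x)y)+a\tr(xy)$. So a fixed point has only one-dimensional composition factors, and no point of $\cF$ is fixed. The group is connected, so it preserves $\cF$ and $H$. Its action lifts to the normalization and preserves $\Sigma$. But every action of the additive group on $\C^\times$ is trivial. This is a contradiction.
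\end{proof}

\subsection{End of the proof of Theorem~\ref{T:main}}

By Corollary~\ref{C:fact}, it remains to recover an indecomposable pair from $B$. We know $\dim\fk$, $\rk\fk$, $\dim\fz$ and $\mathcal D=\mathcal D(B)$. By Proposition~\ref{P:D} and Section~\ref{S:Y}, $N=\min\mathcal D$ is the smallest dimension of a non-trivial $\fs$-module if $\fs\ne E_8$, and $N\ge248$ if $\fs=E_8$. We use Cartan's list \cite[Chapter X]{He}.

We first recover $\fs$. If it is classical, it is $\fsl_N$ ($N\ge2$), $\fsp_N$ ($N\ge4$) or $\fso_N$ ($N\ge7$), and $N\le2\rk\fk+2$. For $G_2$, $F_4$, $E_6$, $E_7$ we have $N=7,26,27,56$, and $N>2\rk\fk+2$ in all five exceptional types. So we can recognize each exceptional $\fs$.

For classical $\fs$ with $N\geq4$, put $m=\binom N2$. Note that $N$ does not divide $m\pm1$. By Weyl's formula, a non-trivial irreducible module of dimension at most $m+1$ has dimension $N$ or $m$ for $\fsl_N$, and $N$ or $m-1$ for $\fsp_N$ with $N\ge8$. Proposition~\ref{P:D}, with the second fundamental modules of $\fsp_N$ and $\fso_N$ in part (1), now gives:
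\begin{itemize}
\item for $\fsl_N$ with $N\ge4$: $m-1\notin\mathcal D$ and $m+1\notin\mathcal D$;
\item for $\fsp_N$ with $N\ge4$: $m-1\in\mathcal D$, and $m+1\notin\mathcal D$ if $N\ge8$;
\item for $\fso_N$ with $N\ge7$: $m+1\in\mathcal D$.
\end{itemize}
Thus $B$ determines $\fs$.

If $\dim\fk=\dim\fs$, the pair is trivial or diagonal, and Proposition~\ref{P:diag} decides which. Otherwise $\g=\fs$ and $\theta\ne\id$. Then $\dim\fk$ and $\dim\fz$ determine the pair, as follows; here $p+q=N$.
\begin{itemize}
\item For $\fsl_N$, the pairs with $\fz\ne0$ are those of type AIII, with $\dim\fp=2pq$. The others have $\fk=\fso_N$ or $\fsp_N$, which differ in dimension.
\item For $\fsp_N$, only type CI has $\fz\ne0$. In type CII, $\dim\fp=pq$.
\item For $\fso_N$, type BDI has $\dim\fp=pq$. Type DIII has $\fz\ne0$ and $\dim\fp=\frac N2(\frac N2-1)$. The only pair of type BDI with $\fz\ne0$ has $\dim\fp=2(N-2)$. These two numbers agree only for $N=8$, where the pairs are isomorphic by triality.
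\item For exceptional $\fs$, the values of $\dim\fk$ are distinct: $6$ for $G_2$; $24,36$ for $F_4$; $36,38,46,52$ for $E_6$; $63,69,79$ for $E_7$; and $120,136$ for $E_8$.
\end{itemize}
This completes the proof of Theorem~\ref{T:main}. \qed

\medskip

We close with a question that is not settled here. On finite dimensional modules, $\cR(u)$ is the asymptotic expansion of a meromorphic function \cite{GTW}. Is the same true of $\cK(u)$?

\end{document}
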